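\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\bim}[2]{{}_{#1}\sM_{#2}}
\newcommand{\fun}[3]{{}^{#1}[#2]^{#3}}
\newcommand{\dd}[1]{[\![#1]\!]}
\newcommand{\dfun}[3]{{}^{#1}[\![#2]\!]^{#3}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tL}{\mathbf{L}}
\newcommand{\tR}{\mathbf{R}}
\DeclareMathOperator{\Ho}{Ho}
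\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Derived functors of bimodules]{A Short Proof of the Lewis--Mandell Theorem on Derived Functors of Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis and Mandell showed that balanced products and function modules in a monoidal model category have derived functors that form an enriched parametrized adjunction. We give a short proof of their theorem. It rests on the fact that cofibrant and fibrant replacement become an enriched coreflection and an enriched reflection once function objects are viewed in the homotopy category.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sM$ be a monoidal model category, with product $\wedge$, unit $I$, and function objects $[-,-]$. Its homotopy category $\sV=\Ho\sM$ is again closed symmetric monoidal. The modules over a monoid in $\sM$ form an $\sM$-category, and balanced products and function modules are $\sM$-functors related by enriched adjunctions. Lewis and Mandell \cite{LM} proved that this structure descends to homotopy categories, with $\sV$ in place of $\sM$. This paper gives a simpler proof, in which enriched functoriality and naturality come from universal properties and need no separate verification.

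For monoids $A$ and $B$, write $\bim AB$ for the category of $(A,B)$-bimodules and $\fun A{-,-}B$ for its function objects, omitting a monoid when it is $I$. We call a map of modules a fibration or a weak equivalence when its underlying map in $\sM$ is one. A category of modules \emph{has the created model structure} if these are the fibrations and weak equivalences of a model structure. The first result concerns a single monoid.

\begin{theorem}[{\cite[1.1]{LM}}]\label{one}
Suppose that $\bim A{}$ has the created model structure.
\begin{enumerate}
\item[(a)] $\Ho\bim A{}$ is a $\sV$-category whose function objects $\dfun A{-,-}{}$ are the right derived functor of $\fun A{-,-}{}$.
\item[(b)] It has cotensors, given by the right derived functor of $[-,-]$.
\item[(c)] It has tensors, given by the left derived functor of $\wedge$.
\end{enumerate}
\end{theorem}

For $M$ in $\bim AB$, $N$ in $\bim BC$, and $P$ in $\bim AC$, there are the usual $\sM$-natural isomorphisms
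\begin{equation}\label{adj}
\fun A{M,\fun{}{N,P}C}B\cong\fun A{M\wedge_BN,P}C\cong\fun B{N,\fun A{M,P}{}}C .
\end{equation}
Deriving them requires a hypothesis on $B$. A left $A$-module $M$ is \emph{semicofibrant} if $\fun A{M,-}{}$ preserves fibrations and acyclic fibrations. Taking $A=I$ defines semicofibrant objects of $\sM$, of which $I$ is an example. The following is the main theorem.

\begin{theorem}[{\cite[1.7]{LM}}]\label{main}
Suppose that $\bim AB$, $\bim BC$, and $\bim AC$ have the created model structures and that $B$ is semicofibrant in $\sM$.
\begin{enumerate}
\item[(a)] The functor $\fun A{-,-}{}\colon\bim AB^{\op}\times\bim AC\to\bim BC$ has a right derived functor $\Ext_A$, which is enriched over $\sV$.
\item[(b)] The functor $\wedge_B\colon\bim AB\times\bim BC\to\bim AC$ has a left derived functor $\Tor_B$, which is enriched over $\sV$, and there is an isomorphism
\begin{equation}\label{deradj}
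\dfun A{\Tor_B(M,N),P}C\cong\dfun B{N,\Ext_A(M,P)}C
\end{equation}
that is $\sV$-natural in $M$, $N$, and $P$.
\item[(c)] If the bimodule $M$ is semicofibrant as a left $A$-module, then $M\wedge_B(-)$ and $\fun A{M,-}{}$ form a Quillen adjunction, and their derived functors are $\Tor_B(M,-)$ and $\Ext_A(M,-)$.
\end{enumerate}
\end{theorem}

Here ``enriched'' has the strong meaning of \cite[5.4]{LM}: the derived functor is a $\sV$-functor with both the enriched and the ordinary universal property (see Section~\ref{secder}). The unit need not be cofibrant. Theorem~\ref{main} also needs no model structure on $\bim A{}$, although the original proof uses one.

The argument has three steps. Let $h\sC$ be the $\sV$-category obtained from a category of modules $\sC$ by regarding its function objects as objects of $\sV$. First, the cofibrant objects are coreflective in $h\sC$ and the fibrant objects are reflective. The replacements $Q$ and $R$ are therefore $\sV$-functors, and Quillen's construction of $\Ho\sC$ from $RQ$ yields the enrichment. Second, a $\sV$-functor on homotopy categories is a left derived functor, in both senses, as soon as its comparison map is invertible on cofibrant objects, and dually. Third, both sides of \eqref{deradj} pass this test for the same functor of three variables, namely \eqref{adj}. They are therefore isomorphic, naturally in all the variables at once.

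In \cite{LM} the corresponding work occupies Sections 3--6. Localization and cofibrant replacement are shown to be enriched by two large diagrams \cite[4.2, 4.6]{LM}. The adjunction is built one parameter at a time, and naturality in the parameter is proved by unwinding it \cite[5.7]{LM}. Part (c) rests on an argument with cylinders, path objects, and the two-out-of-six property \cite[6.2]{LM}. The first two verifications disappear here, and the third is replaced by the short Lemma~\ref{inv}. Another route to enriched derived adjunctions is due to Shulman \cite[\S\S14--16]{Sh}, building on Hovey \cite[Ch.~4]{Hov}; see also \cite[Ch.~10]{Ri}. It passes through derived tensors and their coherence isomorphisms, and its derived functors are characterized only by the ordinary universal property. In our approach derived tensors are a corollary.

Several ingredients are borrowed. The category $h\sC$, the formula for $Q$ on function objects, the use of $[B,-]$ in Proposition~\ref{bimod}, and the idea of inverting an acyclic fibration up to homotopy all come from \cite{LM}, although no result of that paper is used in our proofs. Without enrichment, the test for derived functors goes back to Quillen \cite[I.4]{Qu}, the treatment of cofibrant replacement by unique lifting is that of Guill\'en, Navarro, Pascual, and Roig \cite[\S2]{GNPR}, and Maltsiniotis \cite{Ma} deduced Quillen's adjunction theorem from universal properties alone. Our contribution is to show that formal arguments of this kind work over $\sV$ and suffice for the whole theorem.

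Theorems~\ref{one} and~\ref{main} are proved in Section~\ref{secproofs}. Section~\ref{secrest} deduces the other four theorems in the introduction of \cite{LM}.

\section{Monoidal model categories}

This section lists the standard facts that we use. Factorizations are not assumed to be functorial, and \emph{bifibrant} means cofibrant and fibrant.

In each model category $\sC$, choose acyclic fibrations $q_X\colon QX\to X$ with $QX$ cofibrant and acyclic cofibrations $r_X\colon X\to RX$ with $RX$ fibrant. Take $q_X=\id$ for cofibrant $X$ and $r_X=\id$ for fibrant $X$. By \cite[\S\S5--6]{DS}, the localization $\Ho\sC$ has the objects of $\sC$, and $\Ho\sC(X,Y)$ is the set $\pi(RQX,RQY)$ of homotopy classes. The localization functor sends $f$ to the class of $f''$, where $f'$ and $f''$ are any maps with
\begin{equation}\label{lifts}
q_Yf'=fq_X,\qquad f''r_{QX}=r_{QY}f'.
\end{equation}
It inverts exactly the weak equivalences. If $F\colon\sC\rightleftarrows\sD\colon G$ is a Quillen adjunction, $X$ is cofibrant, and $Y$ is fibrant, then passage to adjoint maps induces a bijection \cite[1.3.10]{Hov}
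\begin{equation}\label{qadj}
\Ho\sD(FX,Y)\cong\Ho\sC(X,GY).
\end{equation}

A functor $\Theta\colon\sC^{\op}\times\sE\to\sD$ between model categories \emph{satisfies} (SM7) if, for every cofibration $i\colon K\to L$ and fibration $p\colon X\to Y$, the corner map
\[
\Theta(L,X)\to\Theta(K,X)\times_{\Theta(K,Y)}\Theta(L,Y)
\]
is a fibration, which is acyclic when $i$ or $p$ is. We call a functor \emph{left derivable} if it preserves cofibrant objects and weak equivalences between them, and define \emph{right derivable} dually. The fibrant objects of $\sC^{\op}$ are the cofibrant objects of $\sC$. The next statement is the usual transposition of lifting problems together with Brown's lemma \cite[4.2.2, 1.1.12]{Hov}.

\begin{proposition}\label{twovar}
Suppose given functors $\Phi,\Theta,\Theta'$ between model categories and natural bijections
\[
\sC(M,\Theta'(N,P))\cong\sE(\Phi(M,N),P)\cong\sD(N,\Theta(M,P)).
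\]
Then $\Theta$ satisfies \textup{(SM7)} if and only if $\Theta'$ does. In that case $\Theta(M,-)$ and $\Theta(-,P)$ are right Quillen functors for cofibrant $M$ and fibrant $P$, the bifunctor $\Phi$ is left derivable, and the bifunctor $\Theta$ is right derivable.
\end{proposition}

A \emph{monoidal model category} is a model category $\sM$ with a closed symmetric monoidal structure such that $[-,-]$ satisfies (SM7) and the \emph{unit axiom} holds: for some weak equivalence $\omega\colon I_c\to I$ with $I_c$ cofibrant, $\omega^*\colon Z\to[I_c,Z]$ is a weak equivalence for all fibrant $Z$. The statements in the introduction presuppose the following fact \cite[4.3.2]{Hov}, \cite[Ch.~10]{Ri}. The category $\sV=\Ho\sM$ is closed symmetric monoidal with unit $I$, and the localization $\sM\to\sV$ is lax symmetric monoidal, with structure map $X\otimes Y\to X\wedge Y$ invertible for cofibrant $X$ and $Y$.

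We write $\sK[X,Y]$ for the function objects of an enriched category $\sK$ and $\sK_0$ for its underlying category. Change of base \cite{EK} along $\sM\to\sV$ turns an $\sM$-category $\sC$ into a $\sV$-category $h\sC$ with the same objects and function objects, and gives a functor $\sC\to(h\sC)_0$. It commutes with taking opposites. It turns $\sM$-functors $\sC_1\wedge\dots\wedge\sC_n\to\sE$ into $\sV$-functors $h\sC_1\otimes\dots\otimes h\sC_n\to h\sE$, and likewise for natural transformations. The maps
\[
\kappa\colon[X,Y]\to\sV[X,Y]\qquad\text{adjoint to}\qquad[X,Y]\otimes X\to[X,Y]\wedge X\to Y
\]
form a $\sV$-functor $\kappa\colon h\sM\to\sV$. Composing with $\kappa$ turns the function object functor of $\sC$ into that of $h\sC$, so isomorphisms such as \eqref{adj} are $\sV$-natural. The map $\kappa$ is invertible for $X$ cofibrant and $Y$ fibrant, because for cofibrant $W$ the function $\sV(W,\kappa)$ is the bijection \eqref{qadj} for $(-)\wedge X$.

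The remaining enriched category theory comes from \cite[Ch.~1]{Ke}, which does not need $\sV$ to be complete. Two facts from \cite[\S1.11]{Ke} do most of the work. The first is that a $\sV$-functor that is invertible on function objects and essentially surjective is an equivalence. The second is the criterion for a coreflection.

\begin{proposition}\label{corefl}
Let $\sK'$ be a full subcategory of a $\sV$-category $\sK$. Suppose that each $Y$ in $\sK$ receives a map $q_Y\colon QY\to Y$ from an object of $\sK'$ such that $(q_Y)_*\colon\sK[W,QY]\to\sK[W,Y]$ is invertible for all $W$ in $\sK'$. Then the maps $Q_{X,Y}=(q_Y)_*^{-1}q_X^*$ make $Q$ a $\sV$-functor $\sK\to\sK'$, and $q$ is $\sV$-natural.
\end{proposition}

\section{Enriched homotopy categories}

In this section we repeat Quillen's construction of the homotopy category over $\sV$. It needs only the following self-dual conditions, which hold in the enriched model categories of \cite[\S3]{LM}.

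\begin{definition}
A model category $\sC$ enriched over $\sM$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\sC[X,p]$ is a weak equivalence for $X$ cofibrant and $p$ an acyclic fibration;
\item[(A2)] $\sC[i,Z]$ is a weak equivalence for $Z$ fibrant and $i$ an acyclic cofibration;
\item[(A3)] for bifibrant $X$ and $Y$, the function $\sC(X,Y)\to\sV(I,\sC[X,Y])$ induces a bijection $\pi(X,Y)\cong\sV(I,\sC[X,Y])$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{modadm}
Let $\sC$ be a category of modules or bimodules with the created model structure. Then $\sC[-,-]$ satisfies \textup{(SM7)} and $\sC$ is admissible.
\end{proposition}

\begin{proof}
Cotensors, pullbacks, fibrations, and weak equivalences in $\sC$ are those of $\sM$, so the cotensor $[-,-]\colon\sM^{\op}\times\sC\to\sC$ satisfies (SM7). By Proposition~\ref{twovar}, so does $\sC[-,-]$, and (A1) and (A2) follow. For bifibrant $X$ and $Y$, consider
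\[
\pi(X,Y)=\Ho\sC(X,Y)\to\Ho\sC(X,[I_c,Y])\cong\sV(I_c,\sC[X,Y])\xleftarrow{\ \omega^*\ }\sV(I,\sC[X,Y]).
\]
The first map is bijective by the unit axiom, the second is \eqref{qadj} for the right Quillen functor $[-,Y]\colon\sM^{\op}\to\sC$, and the third is bijective because $\omega$ is a weak equivalence. The resulting bijection sends the class of $f$ to the class of the map $I\to\sC[X,Y]$ that represents $f$. This is (A3).
\end{proof}

\begin{definition}\label{ehc}
An \emph{enriched homotopy category} of $\sC$ is a $\sV$-category $\Ho\sC$, with function objects $\sC\dd{X,Y}$, and a $\sV$-functor $\gamma\colon h\sC\to\Ho\sC$ that is the identity on objects, such that:
\begin{enumerate}
\item[(H1)] $\sC\to(h\sC)_0\to(\Ho\sC)_0$ is a localization at the weak equivalences;
\item[(H2)] $\gamma\colon\sC[X,Y]\to\sC\dd{X,Y}$ is invertible for $X$ cofibrant and $Y$ fibrant.
\end{enumerate}
\end{definition}

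This definition is also self-dual, and we always take $\Ho(\sC^{\op})=(\Ho\sC)^{\op}$. The functor $\kappa\colon h\sM\to\sV$ is an example, and we use it as the enriched homotopy category of $\sM$. Uniqueness is proved in Corollary~\ref{univ}.

\begin{theorem}\label{exist}
Let $\sC$ be admissible. Then $Q$ and $R$ extend to $\sV$-functors $h\sC\to h\sC$ for which $q$ and $r$ are $\sV$-natural, and $\sC$ has an enriched homotopy category.
\end{theorem}

\begin{proof}
By (A1), Proposition~\ref{corefl} applies to the cofibrant objects of $h\sC$. By (A2), its dual applies to the fibrant objects. This proves the first claim, with
\[
Q_{X,Y}=(q_Y)_*^{-1}q_X^*,\qquad R_{X,Y}=(r_X^*)^{-1}(r_Y)_* .
\]
Put $\sC\dd{X,Y}=\sC[RQX,RQY]$, with the composition of $h\sC$, and let $\gamma$ act on function objects as $RQ$ does.

The formulas show that $Q_{X,Y}$ is invertible for cofibrant $X$ and that $R_{X,Y}$ is invertible for fibrant $Y$. Since $QY$ is fibrant when $Y$ is, (H2) follows. By (A3), the underlying morphism sets are $\pi(RQX,RQY)$. For a map $f$ of $\sC$, the equations \eqref{lifts} characterize $Q(f)$ and $RQ(f)$ in $(h\sC)_0$, so $\gamma(f)$ is the class of $f''$. Thus the functor in (H1) is the usual localization.
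\end{proof}

\section{Enriched derived functors}\label{secder}

This section treats derived functors of any number of variables. Fix admissible categories $\sC_1,\dots,\sC_n$ and enriched homotopy categories for them, and write
\[
\gamma\colon\sP=h\sC_1\otimes\dots\otimes h\sC_n\longrightarrow\sH=\Ho\sC_1\otimes\dots\otimes\Ho\sC_n
\]
for the product of the localizations. Cofibrant objects, fibrant objects, and weak equivalences are defined entry by entry. Taking products also gives $\sV$-functors $Q,R\colon\sP\to\sP$ and $\sV$-natural maps $q$ and $r$. By (H1) and (H2), $\gamma$ restricts to an equivalence $\sP_{cf}\to\sH$ on the full subcategory of bifibrant objects.

Let $\Phi\colon\sP\to\sK$ be a $\sV$-functor. Consider pairs $(G,\phi)$ consisting of a $\sV$-functor $G\colon\sH\to\sK$ and a $\sV$-natural map $\phi\colon G\gamma\to\Phi$. Such a pair is the \emph{enriched left derived functor} of $\Phi$ if for every pair $(F,\alpha)$ there is a unique $\sV$-natural $\theta\colon F\to G$ with $\phi\circ\theta\gamma=\alpha$. The \emph{ordinary} left derived functor has the same property among functors $F\colon\prod(\Ho\sC_i)_0\to\sK_0$ and maps $\alpha$ natural on $\prod\sC_i$. We call $(G,\phi)$ a \emph{left resolution} of $\Phi$ if $\phi_X$ is invertible for every cofibrant $X$.

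\begin{theorem}\label{der}
Let $\Phi\colon\sP\to\sK$ be a $\sV$-functor.
\begin{enumerate}
\item[(a)] If $\Phi$ inverts weak equivalences between cofibrant objects, then it has a left resolution.
\item[(b)] Any left resolution of $\Phi$ is both its enriched and its ordinary left derived functor.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), use the equivalence $\sP_{cf}\to\sH$ to choose $G$ and a $\sV$-natural isomorphism $G\gamma\cong\Phi$ on $\sP_{cf}$. In the chain of $\sV$-natural maps
\[
G\gamma\xleftarrow{\ G\gamma q\ }G\gamma Q\xrightarrow{\ G\gamma r\ }G\gamma RQ\cong\Phi RQ\xleftarrow{\ \Phi r\ }\Phi Q\xrightarrow{\ \Phi q\ }\Phi,
\]
all but the last are invertible, and the last is the identity on cofibrant objects. Let $\phi$ be the composite.

For (b), let $(G,\phi)$ be a left resolution and let $(F,\alpha)$ be a pair of either kind. On bifibrant objects we are forced to put $\theta_X=\phi_X^{-1}\alpha_X$. In the enriched case this is $\sV$-natural on $\sP_{cf}$, so it extends uniquely to $\sH$. In the ordinary case it is natural for all maps of $\prod(\Ho\sC_i)_0$ between bifibrant objects, since these come from $\prod\sC_i$, and again it extends uniquely. The natural maps $\phi\circ\theta\gamma$ and $\alpha$ agree at $RQX$. They agree at $QX$ because $\Phi(r_{QX})$ is invertible, being identified by $\phi$ with $G\gamma(r_{QX})$. They then agree at $X$ because $F\gamma(q_X)$ is invertible.
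\end{proof}

Passing to opposite categories gives the same theorem for \emph{right resolutions}, that is, for $\sV$-natural maps $\psi\colon\Phi\to G\gamma$ that are invertible on fibrant objects. By the derived functors $\tL\Phi$ and $\tR\Phi$ of an $\sM$-functor $\Phi$ into an admissible category, we mean those of $\gamma\circ h\Phi$.

\begin{corollary}\label{univ}
A $\sV$-functor $\Phi\colon\sP\to\sK$ that inverts all weak equivalences equals $G\gamma$ for a unique $\sV$-functor $G$.
\end{corollary}

\begin{proof}
The map $\phi$ constructed above is now invertible everywhere. Since $\gamma$ is the identity on objects, conjugating $G$ by $\phi$ gives $G\gamma=\Phi$. If also $G'\gamma=\Phi$, then part (b) gives a $\sV$-natural map $G'\to G$ whose components are identities, so $G'=G$.
\end{proof}

In particular, the enriched homotopy category is unique up to unique isomorphism under $h\sC$. It is the one used in \cite{LM}, which is characterized there by the same universal property. We now turn to adjunctions.

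\begin{theorem}\label{param}
Let $\sC$, $\sD$, and $\sE$ be admissible. Let $\Phi\colon\sC\wedge\sD\to\sE$ and $\Theta\colon\sC^{\op}\wedge\sE\to\sD$ be $\sM$-functors with an $\sM$-natural isomorphism
\[
\sE[\Phi(M,N),P]\cong\sD[N,\Theta(M,P)].
\]
If $\Phi$ is left derivable and $\Theta$ is right derivable, then they have resolutions $(\tL\Phi,\phi)$ and $(\tR\Theta,\psi)$, and there is a $\sV$-natural isomorphism
\[
\sE\dd{\tL\Phi(M,N),P}\cong\sD\dd{N,\tR\Theta(M,P)}.
\]
The same holds with the variable $M$ omitted.
\end{theorem}

\begin{proof}
The resolutions exist by Theorem~\ref{der}(a). Regard the two sides of the given isomorphism as a single $\sV$-functor $T\colon h\sC^{\op}\otimes h\sD^{\op}\otimes h\sE\to\sV$, and consider the $\sV$-natural maps
\begin{gather*}
T(M,N,P)\xrightarrow{\ \gamma\ }\sE\dd{\Phi(M,N),P}\xrightarrow{\ \phi^*\ }\sE\dd{\tL\Phi(M,N),P},\\
T(M,N,P)\xrightarrow{\ \gamma\ }\sD\dd{N,\Theta(M,P)}\xrightarrow{\ \psi_*\ }\sD\dd{N,\tR\Theta(M,P)}.
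\end{gather*}
If $M$ and $N$ are cofibrant and $P$ is fibrant, then $\phi$ and $\psi$ are invertible. Moreover $\Phi(M,N)$ is cofibrant and $\Theta(M,P)$ is fibrant, so both maps $\gamma$ are invertible by (H2). Thus both rows are right resolutions of $T$. By Theorem~\ref{der}(b), there is a unique $\sV$-natural isomorphism between their targets that is compatible with the maps from $T$.
\end{proof}

\section{Semicofibrant objects}

We need two facts about semicofibrant modules. Neither involves a model structure on $\bim A{}$.

\begin{lemma}\label{inv}
An acyclic fibration $p\colon M'\to M$ between semicofibrant left $A$-modules is invertible in $h(\bim A{})$. Hence $p^*\colon\fun A{M,P}{}\to\fun A{M',P}{}$ is a weak equivalence for every left $A$-module $P$.
\end{lemma}

\begin{proof}
For $W=M$ and $W=M'$, the map $p_*\colon\fun A{W,M'}{}\to\fun A{W,M}{}$ is invertible in $\sV$. Composition with $p$ is therefore bijective on maps out of $W$ in $h(\bim A{})_0$. Taking $W=M$ gives $s$ with $ps=\id$. Taking $W=M'$, the equation $psp=p$ gives $sp=\id$.
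\end{proof}

\begin{proposition}\label{bimod}
Suppose that $B$ is semicofibrant in $\sM$ and that $\bim AB$ has the created model structure. Let $i$ be a cofibration in $\bim AB$ and $p$ a fibration of left $A$-modules. Then the corner map of $\fun A{-,-}{}$ at $(i,p)$ is a fibration, which is acyclic when $i$ or $p$ is. In particular, cofibrant $(A,B)$-bimodules are semicofibrant as left $A$-modules.
\end{proposition}

\begin{proof}
Taking $C=I$ and $N=B$ in \eqref{adj} gives $\fun A{M,P}{}\cong\fun A{M,[B,P]}B$. The map in question is therefore the corner map of $\fun A{-,-}B$ at $(i,[B,p])$. By the hypothesis on $B$, the map $[B,p]$ is a fibration of bimodules, and it is acyclic when $p$ is. Now apply Proposition~\ref{modadm}. For the last statement, take the source of $i$ to be initial.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

By Proposition~\ref{modadm} and Theorem~\ref{exist}, every category of modules with the created model structure is admissible and has an enriched homotopy category.

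\begin{proof}[Proof of Theorem~\ref{main}]
Pullbacks, fibrations, and weak equivalences of bimodules are those of $\sM$. Proposition~\ref{bimod} therefore shows that
\[
\fun A{-,-}{}\colon\bim AB^{\op}\times\bim AC\to\bim BC
\]
satisfies (SM7). By \eqref{adj} and Proposition~\ref{twovar}, this functor is right derivable and $\wedge_B$ is left derivable. Parts (a) and (b) now follow from Theorems~\ref{param} and~\ref{der}(b).

In (c), the hypothesis on $M$ implies that $\fun A{M,-}{}$ is a right Quillen functor. Let $q\colon QM\to M$ be the cofibrant replacement in $\bim AB$. By Proposition~\ref{bimod}, $QM$ is also a semicofibrant left $A$-module. By Lemma~\ref{inv}, $q^*\colon\fun A{M,P}{}\to\fun A{QM,P}{}$ is a weak equivalence. For cofibrant $N$ and fibrant $P$, the bijections \eqref{qadj} for $M$ and $QM$ identify $\Ho\bim AC(q\wedge_BN,P)$ with $\Ho\bim BC(N,q^*)$, which is bijective. By the Yoneda lemma, $q\wedge_BN$ is a weak equivalence for every cofibrant $N$.

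Now fix $N$ cofibrant and $P$ fibrant, and regard the comparison maps
\[
\phi\colon\Tor_B(-,N)\to(-)\wedge_BN,\qquad\psi\colon\fun A{-,P}{}\to\Ext_A(-,P)
\]
as natural transformations in the first variable. They are invertible at $QM$, and all four functors invert $q$, so they are invertible at $M$. Thus $\Tor_B(M,-)$ is a left resolution of $M\wedge_B(-)$, and $\Ext_A(M,-)$ is a right resolution of $\fun A{M,-}{}$. Theorem~\ref{der}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
By (H2), the map $\gamma\colon\fun A{L,P}{}\to\dfun A{L,P}{}$ is a right resolution, which proves (a). Apply Theorem~\ref{main} to the triples of monoids $(A,I,I)$ and $(I,I,A^{\op})$. In both cases $\Tor$ is the left derived functor $L\wedge^{\tL}X$ of $L\wedge X\cong X\wedge L$. In the first case $\Ext$ is $\dfun A{-,-}{}$ by (a), and in the second it is the right derived functor $\tR[-,-]$ of the cotensor. Hence \eqref{deradj} gives $\sV$-natural isomorphisms
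\[
\sV[X,\dfun A{L,P}{}]\cong\dfun A{L\wedge^{\tL}X,P}{}\cong\dfun A{L,\tR[X,P]}{},
\]
which are the universal properties asserted in (b) and (c).
\end{proof}

\section{Change of monoids and associativity}\label{secrest}

The other theorems in the introduction of \cite{LM} follow from the same test for derived functors. Throughout this section, every category of modules that occurs is assumed to have the created model structure. Restriction $\rho$ along maps of monoids preserves all weak equivalences. By Corollary~\ref{univ} it induces a $\sV$-functor on homotopy categories, also written $\rho$, which is both a left and a right resolution.

\begin{corollary}[{\cite[1.4]{LM}}]
The derived free functor is an enriched left adjoint of $\rho\colon\Ho\bim A{}\to\sV$, and $\rho$ preserves cotensors. If $A$ is semicofibrant in $\sM$, then the derived cofree functor is an enriched right adjoint of $\rho$, and $\rho$ preserves tensors.
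\end{corollary}

\begin{proof}
The enriched adjunction $(A\wedge(-),\rho)$ is a Quillen adjunction, and so is $(\rho,[A,-])$ when $A$ is semicofibrant. Apply Theorem~\ref{param} without the parameter. Enriched right adjoints preserve cotensors, and enriched left adjoints preserve tensors.
\end{proof}

\begin{corollary}[{\cite[1.10, 1.11]{LM}}]\label{change}
Let $A'\to A$, $B'\to B$, and $C'\to C$ be maps of monoids, with $B$ and $B'$ semicofibrant in $\sM$.
\begin{enumerate}
\item[(a)] There are unique $\sV$-natural maps
\begin{gather*}
\tau\colon\Tor_{B'}(\rho M,\rho N)\to\rho\Tor_B(M,N),\\
\sigma\colon\rho\Ext_A(M,P)\to\Ext_{A'}(\rho M,\rho P)
\end{gather*}
compatible with the corresponding point-set maps. They are functorial in the maps of monoids and commute with the isomorphisms \eqref{deradj}.
\item[(b)] For the unit maps, $\sigma$ is invertible if $(A',B',C')=(A,I,I)$. The map $\tau$ is invertible if $(A',B',C')=(I,B,C)$ with $A$ semicofibrant, or if $(A',B',C')=(A,B,I)$ with $C$ semicofibrant.
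\end{enumerate}
\end{corollary}

\begin{proof}
The functors $\rho\Tor_B$ and $\rho\Ext_A$ are resolutions of $\rho(-\wedge_B-)$ and $\rho\,\fun A{-,-}{}$. Theorem~\ref{der}(b) gives the existence and uniqueness of $\tau$ and $\sigma$, and uniqueness gives functoriality. Compatibility with \eqref{deradj} is the equality of two maps
\[
\dfun A{\Tor_B(M,N),P}C\to\dfun{B'}{\rho N,\Ext_{A'}(\rho M,\rho P)}{C'},
\]
one using $\tau$ and the other $\sigma$. Let $T$ and $T'$ be the functors in the proof of Theorem~\ref{param} for the two triples of monoids. The source is a right resolution of $T$, so it suffices to compare the two maps on $T$. There each is the restriction map $T(M,N,P)\to T'(\rho M,\rho N,\rho P)$ followed by the comparison map for $T'$.

For (b), every restriction preserves fibrant objects. Forgetting the action of a semicofibrant monoid $S$ also preserves cofibrant objects, since its right adjoint $[S,-]$ is a right Quillen functor. So for cofibrant $M,N$ and fibrant $P$, the comparison maps identify $\sigma$ and $\tau$ with the point-set maps, which are identities.
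\end{proof}

\begin{corollary}[{\cite[1.12]{LM}}]
Suppose that $B$ and $C$ are semicofibrant in $\sM$. For $L$ in $\bim AB$, $M$ in $\bim BC$, $N$ in $\bim CD$, and $P$ in $\bim AD$, there are canonical $\sV$-natural isomorphisms
\begin{align*}
\Tor_B(L,\Tor_C(M,N))&\cong\Tor_C(\Tor_B(L,M),N),\\
\Ext_A(\Tor_B(L,M),P)&\cong\Ext_B(M,\Ext_A(L,P)).
\end{align*}
The first satisfies the pentagon law and is compatible, through the maps $\tau$, with the associativity of $\otimes$ in $\sV$.
\end{corollary}

\begin{proof}
Balanced products over semicofibrant monoids preserve cofibrant objects. Every iterated $\Tor$, with its composite comparison map, is therefore a left resolution of the iterated balanced product. Theorem~\ref{der}(b) gives the first isomorphism. It also shows that two natural maps into $\rho$ of an iterated $\Tor$ agree once they agree after composition with the comparison map. This reduces the pentagon law to its point-set version. It reduces the compatibility with $\otimes$ to the associativity of the maps $X\otimes Y\to X\wedge Y$ and $L\wedge M\to L\wedge_BM$. The second isomorphism follows from the first by \eqref{deradj} and the enriched Yoneda lemma.
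\end{proof}

\end{document}
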